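\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\problem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

\title{Search-Space Reduction via Essential Vertices:\\ Vertex Multicut by Minimum Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex is \emph{$c$-essential} for a minimization problem on graphs if no solution within a factor~$c$ of the optimum avoids it. Jansen and Verhaegh proved that \textsc{$3$-Essential detection for Vertex Multicut} is solvable in polynomial time. Their algorithm solves a linear program of exponential size for each vertex, and its analysis bounds an integrality gap. We give a short proof that uses no linear programming. Take two copies of the graph and add one arc between them for each terminal pair. Given a budget~$k$, output the vertices whose two copies cannot be separated by~$2k$ deletions. The proof also applies to directed graphs, where it lowers the detection threshold from~$5$ to~$3$. A separate one-step rounding argument lowers the threshold for \textsc{Cograph Deletion} from~$3.5$ to~$3$.
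\end{abstract}

\section{Introduction}

Preprocessing can make an NP-hard problem easier in more than one way. Kernelization measures its success by the size of the instance that remains. The running time of a fixed-parameter tractable (FPT) algorithm, however, is often governed by the size of the solution that remains to be found. Such an algorithm gains most from preprocessing that identifies part of an optimal solution. Bumpus, Jansen, and de Kroon~\cite{BJK} developed a framework for proving guarantees of this second kind.

A good test case is \textsc{Vertex Multicut}, in which a given list of terminal pairs must be disconnected by deleting as few vertices as possible. Marx and Razgon~\cite{MR} and Bousquet, Daligault, and Thomass\'e~\cite{BDT} showed that it is FPT in the solution size~$k$. The algorithm of~\cite{MR} takes time $2^{\Oh(k^3)} n^{\Oh(1)}$, which Chu et al.~\cite{Chu} recently improved to $k^{\Oh(k)} n^{\Oh(1)}$. Every solution vertex found in advance lowers~$k$ by one.

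\paragraph{Essential vertices}
Let~$\Pi$ be a minimization problem whose solutions are vertex sets, and write~$\opt$ for the minimum size of a solution to the instance at hand. For $c \geq 1$, a vertex is \emph{$c$-essential} if it lies in every solution of size at most $c \cdot \opt$. The preprocessing task of~\cite{BJK} is the following.

\problem{$c$-Essential detection for $\Pi$}
{An instance of~$\Pi$ on a graph~$G$, and an integer~$k$.}
{Output a set $S \subseteq V(G)$ with two properties.\\
\hspace*{1em}(G1) If $\opt \leq k$, then~$S$ is a subset of some optimal solution.\\
\hspace*{1em}(G2) If $\opt = k$, then every $c$-essential vertex lies in~$S$.}

The task gets harder as~$c$ decreases, since more vertices become essential. A polynomial-time algorithm for it lets an FPT algorithm pay only for the non-essential part of an optimal solution (Appendix~\ref{app}).

\paragraph{Our results: Vertex Multicut}
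The main algorithmic theorem of Jansen and Verhaegh \cite[Theorem~4.2]{JV} states that \textsc{$3$-Essential detection for Vertex Multicut} is solvable in polynomial time.\footnote{Statement numbers and constants attributed to~\cite{JV} are those of its arXiv version of April 2024.} Their proof has three parts. A general theorem from~\cite{BJK} reduces detection to solving, for each vertex~$v$, a linear program (LP) in which~$v$ is undeletable, and to bounding its integrality gap. The LP has exponentially many constraints and is solved by the ellipsoid method with a shortest-path oracle. Finally, the gap is bounded by splitting the vertices at fractional distance~$1/2$ from~$v$, doubling the fractional solution, and applying Menger's theorem in an auxiliary digraph. Directed graphs need a second gap lemma, which gives the threshold~$5$ \cite[Theorem~4.5]{JV}.

We replace the LP, the oracle, and both gap lemmas by one observation. A terminal path $s \to v \to t$, cut open at~$v$ and read in the order
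\[
v \to t, \quad \text{jump from } t \text{ to } s, \quad s \to v,
\]
is a path between the two copies of~$v$ in a doubled graph. One minimum cut therefore deals with all terminal paths through~$v$ at once. This gives the threshold~$3$ for undirected and directed graphs alike (Theorem~\ref{thm:main}). The whole proof consists of Lemma~\ref{lem:exchange} and the three paragraphs that follow Theorem~\ref{thm:main}. Its only outside ingredient is the Ford--Fulkerson algorithm.

The closest earlier argument is the detection algorithm of Bumpus et al.\ for \textsc{Directed Odd Cycle Transversal}~\cite[\S3.2]{BJK}. It also asks whether two copies of a vertex can be separated by~$2k$ deletions, and it also reaches the threshold~$3$. There, the copies record the parity of a walk. We borrow that form of test, and our contribution is the auxiliary graph that makes it work for multicuts. In later work, Jansen and Verhaegh~\cite{JVcsp} use separators in implication graphs to detect essential constraints of bijunctive formulas. Doubling itself is an old device for constraints on pairs. It appears in the work of Nemhauser and Trotter on \textsc{Vertex Cover}~\cite{NT}, and Kratsch and Wahlstr\"om use two copies of a gammoid for \textsc{Digraph Pair Cut}~\cite{KW}.

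\paragraph{Our results: Cograph Deletion}
The remaining detection algorithm of~\cite{JV} is for \textsc{Cograph Deletion}. It reaches the threshold~$3.5$ through an integrality gap bound of~$2.5$, proved by iterative rounding with two cases. We round in one step and obtain the bound~$2$, and hence the threshold~$3$ (Theorem~\ref{thm:cograph}). The rounding inequality is a case of a covering theorem of Aharoni, Holzman, and Krivelevich~\cite{AHK}, which extends a theorem of Lov\'asz. We claim only its application here, and we include a direct proof.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:hitting} gives a sufficient condition for detection, which Section~\ref{sec:positive} verifies for each problem. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, with~$n$ vertices and~$m$ edges or arcs. In the detection task we assume $0 \leq k \leq n$, because for all other~$k$ the empty set is a valid output.

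\paragraph{Graph notation}
Paths and walks in a digraph follow the direction of the arcs, and a single vertex counts as a path. For distinct vertices $a,b$ of a digraph~$H$, an \emph{$(a,b)$-separator} is a subset of $V(H) \setminus \{a,b\}$ that meets every $(a,b)$-path. If $(a,b)$ is an arc, there is no such set. We use the following standard fact, obtained by splitting vertices and searching for at most $p+1$ augmenting paths.

\begin{theorem}[Ford and Fulkerson~\cite{FF}]\label{thm:ff}
Given a digraph~$H$, distinct vertices $a,b$, and an integer $p \geq 0$, one can decide in time $\Oh((p+1)(|V(H)|+|E(H)|))$ whether~$H$ has an $(a,b)$-separator of size at most~$p$.
\end{theorem}

\section{Essential vertices and hitting sets}\label{sec:hitting}

In each problem we consider, an instance determines a family of vertex sets, called \emph{obstacles}. A \emph{solution} is a vertex set that meets every obstacle. For such problems, detection reduces to two conditions. The exchange argument behind this is due to Bumpus et al.~\cite{BJK}; see also~\cite[\S3]{JVcsp}.

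\begin{lemma}\label{lem:exchange}
A set $S \subseteq V(G)$ satisfies \textup{(G1)} and \textup{(G2)} with $c=3$ if the following hold.
\begin{itemize}
\item[\textup{(A)}] If some solution of size at most~$k$ avoids~$v$, then $v \notin S$.
\item[\textup{(B)}] If $v \notin S$, then some set $Y \subseteq V(G) \setminus \{v\}$ of size at most~$2k$ meets every obstacle that contains~$v$.
\end{itemize}
\end{lemma}

\begin{proof}
Let~$X$ be an optimal solution. If $|X| \leq k$, then $S \subseteq X$ by~(A), which gives~(G1). For~(G2), let $|X| = k$ and $v \notin S$, and take~$Y$ from~(B). Obstacles containing~$v$ meet~$Y$, and all others meet $X \setminus \{v\}$. So $(X \setminus \{v\}) \cup Y$ is a solution of size at most~$3k$ that avoids~$v$, and~$v$ is not $3$-essential.
\end{proof}

\section{Positive results}\label{sec:positive}

We now construct a set~$S$ satisfying (A) and~(B), first for multicuts and then for cographs. The two subsections are independent.

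\subsection{Vertex Multicut}

\problem{(Directed) Vertex Multicut}
{A (directed) graph~$G$ and a set~$\T$ of (ordered) pairs of vertices.}
{Delete as few vertices as possible so that no $(s,t)$-path with $(s,t) \in \T$ remains.}

As in~\cite{JV}, terminals may be deleted. The obstacles are the vertex sets of the $(s,t)$-paths with $(s,t) \in \T$. Replacing each undirected edge by two opposite arcs, and ordering each pair arbitrarily, leaves the obstacles unchanged. It therefore suffices to treat digraphs.

\begin{theorem}\label{thm:main}
\textsc{$3$-Essential detection} can be solved in time $\Oh((k+1)\,n\,(n+m+|\T|))$ for both \textsc{Vertex Multicut} and \textsc{Directed Vertex Multicut}.
\end{theorem}

\begin{proof}
Take two disjoint copies $G'$ and $G''$ of~$G$, and write $u'$ and $u''$ for the copies of a vertex~$u$. Form the digraph~$H$ by adding the arc $(t',s'')$ for every $(s,t) \in \T$. Output
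\[
S := \{\, v \in V(G) : H \text{ has no } (v',v'')\text{-separator of size at most } 2k \,\}.
\]
This takes~$n$ applications of Theorem~\ref{thm:ff}. We check the conditions of Lemma~\ref{lem:exchange}.

(A) Let~$X$ be a solution of size at most~$k$ that avoids~$v$. Any $(v',v'')$-path in~$H$ crosses from~$G'$ to~$G''$ exactly once, along an arc $(t',s'')$ with $(s,t) \in \T$. Its two parts are copies of a $(v,t)$-path and an $(s,v)$-path of~$G$. Joined at~$v$, these two paths form an $(s,t)$-walk, which contains an $(s,t)$-path and hence a vertex of~$X$. So the at most~$2k$ copies of vertices of~$X$ form a $(v',v'')$-separator, and $v \notin S$.

(B) Let $v \notin S$, and let~$Z$ be a $(v',v'')$-separator of size at most~$2k$. Let~$Y$ be the set of vertices of~$G$ that have a copy in~$Z$. Then $|Y| \leq 2k$ and $v \notin Y$. Consider an $(s,t)$-path~$P$ through~$v$, with $(s,t) \in \T$. Follow~$P$ from~$v'$ to~$t'$ in~$G'$, take the arc $(t',s'')$, and follow~$P$ from~$s''$ to~$v''$ in~$G''$. This $(v',v'')$-path meets~$Z$, so~$P$ meets~$Y$.
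\end{proof}

The analysis of this algorithm is tight, as a variant of the star example in~\cite{JV} shows. For $k \geq 1$, take a star with center~$v$ and~$2k$ leaves, and make every two leaves a terminal pair. Add $k-1$ isolated edges, each joining a terminal pair. Then $\opt = k$, and every solution avoiding~$v$ has at least $(2k-1)+(k-1) = 3k-2$ vertices. Yet $v \notin S$, because the copies of the leaves in~$G'$ separate~$v'$ from~$v''$.

Theorem~\ref{thm:main} yields the search-space reduction of~\cite[Corollary~4.3]{JV} by way of Theorem~\ref{thm:search}. Inserting the $2^{\Oh(k^3)} n^{\Oh(1)}$-time algorithm of~\cite{MR} gives the bound $2^{\Oh(\ell^3)} n^{\Oh(1)}$ stated there. Inserting the $k^{\Oh(k)} n^{\Oh(1)}$-time algorithm of~\cite[Theorem~1]{Chu} gives the following.

\begin{corollary}
A minimum vertex multicut of an undirected graph can be found in time $\ell^{\Oh(\ell)} n^{\Oh(1)}$, where~$\ell$ is $\opt$ minus the number of $3$-essential vertices.
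\end{corollary}

\subsection{Cograph Deletion}

\problem{Cograph Deletion}
{An undirected graph~$G$.}
{Delete as few vertices as possible so that no induced four-vertex path remains.}

Here the obstacles are the vertex sets of the induced four-vertex paths. For a vertex~$v$, let~$z_v$ be the minimum of $\sum_{u \in V(G)} x_u$ subject to
\[
x \geq 0, \qquad x_v = 0, \qquad \sum_{u \in P} x_u \geq 1 \quad \text{for each obstacle } P \text{ containing } v.
\]
This LP is feasible and has $\Oh(n^3)$ constraints, so~$z_v$ can be computed in polynomial time~\cite{Sch}.

\begin{lemma}[cf.~\cite{AHK}]\label{lem:round}
Some set $Y \subseteq V(G) \setminus \{v\}$ of size at most~$2z_v$ meets every obstacle that contains~$v$.
\end{lemma}

\begin{proof}
Let~$x$ be an optimal solution to the LP, and draw~$\theta$ uniformly from $(0,\frac12)$. Let~$Y$ consist of the neighbors~$u$ of~$v$ with $x_u \geq \theta$ and the non-neighbors $u \neq v$ with $x_u \geq \frac12 - \theta$. Each vertex~$u$ is chosen with probability at most~$2x_u$, so $|Y| \leq 2z_v$ for some~$\theta$.

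Suppose that an obstacle~$P$ containing~$v$ misses~$Y$. Of its three other vertices, either one or two are adjacent to~$v$. Accordingly, $\sum_{u \in P} x_u$ is less than $\theta + 2(\frac12-\theta) = 1-\theta$ or less than $2\theta + (\frac12-\theta) = \frac12+\theta$. Both bounds are below~$1$, which contradicts the feasibility of~$x$.
\end{proof}

When $G-v$ is a cograph, every obstacle contains~$v$, and the lemma bounds the integrality gap studied in~\cite[Lemma~4.6]{JV} by~$2$. The examples following that lemma have gaps tending to~$2$, so this value is exact.

\begin{theorem}\label{thm:cograph}
\textsc{$3$-Essential detection for Cograph Deletion} can be solved in polynomial time.
\end{theorem}

\begin{proof}
Output $S := \{v : z_v > k\}$ and apply Lemma~\ref{lem:exchange}. Condition~(A) holds because the indicator vector of a solution avoiding~$v$ is feasible for the LP. Condition~(B) follows from Lemma~\ref{lem:round}.
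\end{proof}

Nastos and Gao~\cite{NG} solve \textsc{Cograph Deletion} in time $3.115^k n^{\Oh(1)}$, so Theorem~\ref{thm:search} gives the following.

\begin{corollary}
\textsc{Cograph Deletion} can be solved in time $3.115^{\ell} n^{\Oh(1)}$, where~$\ell$ is $\opt$ minus the number of $3$-essential vertices.
\end{corollary}

\section{Conclusion and discussion}\label{sec:conclusion}

Detecting the $3$-essential vertices of a multicut instance takes one flow computation per vertex, all in the same auxiliary graph. Edge directions play no role in the proof. The constant~$3$ counts one optimal solution and the two copies of the graph.

We have not revisited the hardness results of~\cite{JV}. Under the Unique Games Conjecture, they show that detection is NP-hard for thresholds below~$1.5$ in \textsc{Vertex Multicut} and below~$2$ in its directed version. Can either problem be handled with a threshold below~$3$? The star example shows that a different test would be needed. It would also be interesting to prove Theorem~\ref{thm:cograph} without solving a linear program.

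\appendix

\section{From detection to faster FPT algorithms}\label{app}

The two corollaries use a theorem of Bumpus et al., whose proof we include for completeness. The detection theorems do not depend on it.

Let~$\Pi$ be \textsc{Vertex Multicut} or \textsc{Cograph Deletion}. Write $G-S$ for the instance obtained by deleting~$S$, along with any terminal pair that meets~$S$. Its obstacles are exactly the obstacles of~$G$ that avoid~$S$. In particular, a vertex lies in an optimal solution if and only if deleting it lowers the optimum by one. A decision algorithm for~$\Pi$ therefore also finds minimum solutions, with polynomial overhead.

\begin{theorem}[{\cite[Theorem~5.1]{BJK}}]\label{thm:search}
Suppose that \textsc{$c$-Essential detection for $\Pi$} is solvable in polynomial time. Let~$\mathcal{A}$ be an algorithm that, given an instance and an integer $p \geq 0$, returns a minimum solution if $\opt \leq p$ and reports failure otherwise. If~$\mathcal{A}$ runs in time $f(p)\, n^{\Oh(1)}$ for a non-decreasing function~$f$, then an optimal solution can be found in time $f(\ell)\, n^{\Oh(1)}$, where~$\ell$ is $\opt$ minus the number of $c$-essential vertices.
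\end{theorem}

\begin{proof}
For $k = 0,\dots,n$, let~$S_k$ be the output of the detection algorithm, and put $p_k := k - |S_k|$. Go through the indices with $p_k \geq 0$ in non-decreasing order of~$p_k$, running~$\mathcal{A}$ on $(G-S_k, p_k)$. As soon as a call returns a set~$Y$, output $S_k \cup Y$.

The output is a solution of size at most~$k$, so $\opt \leq k$. By~(G1), the set~$S_k$ extends to an optimal solution. Since~$Y$ is a minimum solution for $G-S_k$, the output is optimal.

For $k = \opt$, property~(G1) shows that $p_k \geq 0$ and that the call would succeed, and property~(G2) gives $p_k \leq \ell$. The procedure therefore stops after at most $n+1$ calls, each with parameter at most~$\ell$.
\end{proof}

\end{document}
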